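\documentclass{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{fullpage}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{Rem}{\bf{Remark}}[section]

\newcommand{\cl}{\mathcal}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\mbf}{\boldsymbol}
\newcommand{\B}{\mathrm{B}}

\numberwithin{equation}{section}

\title{A short proof of the local time representations of Hermite processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Bai proved that a Hermite process of any order is a multiple Wiener-It\^o integral of Kingman's local time of an intersection of stationary stable regenerative sets. We give a short, self-contained proof. It shows that the local time kernel is a constant multiple of the image of the classical time-domain kernel under the tensor power of an isometry. The two ingredients are a covariance computation and an exact formula that writes the indicator of hitting an interval as a conditional expectation.
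\end{abstract}

\textbf{MSC Classification (2020)}: 60G18, 60J55.

\section{Introduction}\label{Sec:Intro}

Hermite processes are the self-similar limits in the non-central limit theorems of Dobrushin and Major \cite{DM} and Taqqu \cite{Taqqu}. They depend on an \emph{order} $p\in\{1,2,\ldots\}$ and a \emph{memory parameter} $\beta\in(1-1/p,1)$. Throughout, we write
\[
\gamma=1-p(1-\beta)\in(0,1).
\]
The \emph{standard Hermite process} is defined, up to equality of finite-dimensional distributions, by the \emph{time-domain representation}
\begin{equation}\label{eq:time}
Z(t)=a_{p,\beta}\int_{\R^p}' h_t(\mbf y)\,W(dy_1)\ldots W(dy_p),\qquad
h_t(\mbf y)=\int_0^t\prod_{i=1}^p(x-y_i)_+^{\beta/2-1}dx,\quad t\ge0.
\end{equation}
Here $W$ is a Gaussian random measure with Lebesgue control measure, $x_+^c$ means $x^c$ for $x>0$ and $0$ otherwise, and, with $\B$ the beta function,
\[
a_{p,\beta}=\left(\frac{\gamma(\gamma+1)}{2\,p!\,\B(\beta/2,1-\beta)^p}\right)^{1/2}.
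\]
This process has variance one at $t=1$ and Hurst index $(1+\gamma)/2$. It is fractional Brownian motion for $p=1$ and the Rosenblatt process for $p=2$. Further representations, on the frequency domain, a finite interval and a half-line, are treated in \cite{Taqqu,PT}.

Motivated by \cite{BOW}, Bai \cite{Bai} found representations in which $h_t$ is replaced by the local time of an intersection of $p$ stationary $\beta$-stable regenerative sets (Theorem \ref{Thm:main} below). The proof in \cite{Bai} approximates the sets by the random covering scheme of \cite{FFS} and couples their initial shifts in total variation. It obtains the local time as a martingale limit, and identifies it with Kingman's functional \cite{Kingman} through a uniqueness theorem for additive functionals. Finally, it reaches the frequency-domain representation through a limit theorem for spectral measures from \cite{DM}. As noted in \cite{Bai}, the moment formula of \cite{BOW} gives another proof when $p\le2$, but the method of moments is not available for larger $p$.

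We prove the same theorem, for all $p$, in two steps.
\begin{enumerate}[(i)]
\item The occupation measure of a stationary stable subordinator has the same inner products as the first-order kernel in \eqref{eq:time}. This defines an isometry $J$. Its tensor power maps $h_t$, up to a constant, to the intersection local time $A_t$ of $p$ subordinators.
\item Integrate $(s+\epsilon-x)^{-\gamma}$ over $(s,s+\epsilon)$ against $dA_x$. Given the paths up to their first common point after $s$, the mean of this integral is a constant times the indicator that the intersection meets $[s,s+\epsilon)$. Integrating over $s$ shows that $A_t$ is a multiple of Kingman's functional.
\end{enumerate}
Only first and second moments are computed, and the sets themselves are never approximated. We use neither Kingman's theorem nor the fact that the intersection is again stable. The outside facts needed are the Wick product formula, Kolmogorov's continuity criterion and the basic path properties of a stable subordinator.

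Several of the ideas are classical. Intersection local times are commonly built from mollified occupation measures; see, e.g., \cite{GHR}. Their relation to Wick powers goes back at least to \cite{Wolpert,AE}, and it underlies the particle approximations of Hermite processes in \cite{BGT,Tresz}. Regularization is used to pass between representations in \cite{PT}, and a regularized local time is recognized as an integrated Hermite polynomial in \cite{Bai}. For the regeneration of intersections, see \cite{FFM}. The weight in (ii) is the equilibrium density of an interval for a $\gamma$-stable subordinator, as in Chung's last-exit formula \cite{Chung}, and the averaging over $s$ is in the spirit of Meyer's approximate Laplacians \cite{Meyer}. Our contribution is to combine these into a direct identity between the two kernels.

Section \ref{Sec:Prelim} gives the definitions, Section \ref{Sec:Main} states the theorem, and Section \ref{Sec:Pf} proves it.

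\section{Preliminaries}\label{Sec:Prelim}

\subsection{Multiple Wiener-It\^o integrals}

Let $W$ be a Gaussian random measure with a $\sigma$-finite control measure $\mu$, and write $I_p(f)=\int' f\,dW\ldots dW$ for the $p$-tuple Wiener-It\^o integral. The map $I_p$ is linear and bounded on $L^2(\mu^p)$, and $I_p(g_1\otimes\ldots\otimes g_p)$ is the Wick product of the Gaussian variables $I_1(g_1),\ldots,I_1(g_p)$. This is a polynomial in these variables whose coefficients depend only on their covariances; see \cite[Chapters 3 and 7]{Janson}.

For a closed subspace $\cl M\subset L^2(\mu)$, let $\cl M^{\otimes p}\subset L^2(\mu^p)$ be the closed linear span of the products $g_1\otimes\ldots\otimes g_p$ with $g_i\in\cl M$. If $\mu'$ is another $\sigma$-finite measure, a linear isometry $J:\cl M\to L^2(\mu')$ induces a linear isometry $J^{\otimes p}$ on $\cl M^{\otimes p}$, which sends such a product to $Jg_1\otimes\ldots\otimes Jg_p$. The following fact is standard.

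\begin{Lem}\label{Lem:iso}
Let $I_p'$ be the multiple integral for a Gaussian random measure with control measure $\mu'$. The families $I_p(f)$ and $I_p'(J^{\otimes p}f)$, indexed by $f\in\cl M^{\otimes p}$, have the same finite-dimensional distributions.
\end{Lem}
\begin{proof}
The centered Gaussian families $I_1(g)$ and $I_1'(Jg)$, $g\in\cl M$, have the same covariance. The Wick product formula then gives the claim for linear combinations of products, and $L^2$ continuity gives it in general.
\end{proof}

\subsection{Regenerative sets and local time functional}

Let $\sigma$ be a $\beta$-stable subordinator, with $\E e^{-\theta\sigma(a)}=e^{-a\theta^\beta}$. Its paths are right-continuous, strictly increasing and unbounded, and its closed range $R$ has Lebesgue measure zero \cite{Bertoin}. A random set with the law of $R$ is called a \emph{$\beta$-stable regenerative set}. For an increasing path $X$, define the occupation measure
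\[
\ell(X;U)=\Gamma(\beta)\int_0^\infty 1\{X(a)\in U\}\,da,\qquad U\subset[0,\infty)\text{ Borel}.
\]
Then
\begin{equation}\label{eq:pot}
\E\,\ell(\sigma;dx)=x^{\beta-1}dx,
\end{equation}
since both measures have Laplace transform $\Gamma(\beta)\theta^{-\beta}$.

Let $\mbf F$ be the space of closed subsets of $[0,\infty)$ with the Fell topology. Let $\cl L$ be the law on $\mbf F$ of $R+v$, where $v$ is independent of $R$ and has the infinite law
\[
\pi(dv)=(1-\beta)v^{-\beta}dv,\quad v>0.
\]
The measure $\cl L$ is $\sigma$-finite, because $\min(R+v)=v$. As in \cite{Bai}, a \emph{stationary $\beta$-stable regenerative set} is a measurable map $\overline R$ from a $\sigma$-finite measure space $(E,\cl E,\mu)$ to $\mbf F$ with $\mu\circ\overline R^{-1}=\cl L$.

With $\lambda$ denoting Lebesgue measure, Kingman's \emph{local time functional} of index $\gamma$ is
\begin{equation}\label{eq:L}
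L_t(F)=\limsup_{n\to\infty}\ \Gamma(2-\gamma)\,n^{1-\gamma}\,\lambda\Big((F\cap[0,t])+\big[-\tfrac1{2n},\tfrac1{2n}\big]\Big),\qquad F\in\mbf F.
\end{equation}
We abbreviate $K_t(F_1,\ldots,F_p)=L_t(F_1\cap\ldots\cap F_p)$. This function is measurable by Fubini's theorem, since the set of $(x,F_1,\ldots,F_p)$ for which $\bigcap_iF_i\cap[0,t]$ meets $[x-\frac1{2n},x+\frac1{2n}]$ is closed.

\section{Main results}\label{Sec:Main}

The following is \cite[Theorem 3.1]{Bai}, where $\gamma$ is denoted by $\beta_p$.

\begin{Thm}\label{Thm:main}
Let $p\ge1$ and $\beta\in(1-1/p,1)$, and set
\[
c_{p,\beta}=\left(\frac{\Gamma(\gamma)\Gamma(\gamma+2)}{2\,p!\,\Gamma(\beta)^p\,\Gamma(2-\beta)^p}\right)^{1/2}.
\]
\begin{enumerate}[(a)]
\item If $\overline R$ is a stationary $\beta$-stable regenerative set on $(E,\cl E,\mu)$ and $W$ is a Gaussian random measure with control measure $\mu$, then
\[
c_{p,\beta}\int_{E^p}'L_t\Big(\bigcap_{i=1}^p\overline R(x_i)\Big)W(dx_1)\ldots W(dx_p),\qquad t\ge0,
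\]
has the finite-dimensional distributions of the standard Hermite process $(Z(t))_{t\ge0}$.
\item Fix $T>0$. On a probability space $(\Omega',\cl F',\mathbb P')$, take a $\beta$-stable regenerative set $R$ and an independent variable $V$ with $\mathbb P'(V\le v)=(v/T)^{1-\beta}$, $0\le v\le T$. If $W_T$ is a Gaussian random measure with control measure $\mathbb P'$, then
\[
T^{p(1-\beta)/2}c_{p,\beta}\int_{(\Omega')^p}'L_t\Big(\bigcap_{i=1}^p\big(R(\omega_i')+V(\omega_i')\big)\Big)W_T(d\omega_1')\ldots W_T(d\omega_p'),\qquad 0\le t\le T,
\]
has the finite-dimensional distributions of $(Z(t))_{0\le t\le T}$.
\end{enumerate}
\end{Thm}

\begin{Rem}
The theorem is deduced from the identity \eqref{eq:kernel} between kernels, which includes their square integrability. The isometry $J$ in that identity does not depend on $p$. Hence, for fixed $\beta$, the same proof gives the representations jointly for all orders $p<1/(1-\beta)$.
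\end{Rem}

\section{Proofs}\label{Sec:Pf}

Let $\nu$ be the $\sigma$-finite law of the path $X=v+\sigma$, where $v$ has law $\pi$ and is independent of $\sigma$. The closed range of $X$ has law $\cl L$. We work on the product space with measure $\nu^p$, and write $X_1,\ldots,X_p$ for the coordinate paths, $F_1,\ldots,F_p$ for their closed ranges, and
\[
\Lambda=F_1\cap\ldots\cap F_p .
\]
The notation $\|\cdot\|$ and ``a.e.''\ refers to $\nu^p$, and $c$ denotes constants depending only on $p$ and $\beta$. We put
\[
\kappa=\Gamma(\beta)\Gamma(2-\beta),\qquad b=\big(\kappa/\B(\beta/2,1-\beta)\big)^{1/2}.
\]
Two beta integrals will be used. The first holds for $r<r'$ and $0<\alpha<1$, and the second for $x\ne x'$:
\begin{align}
\int_r^{r'}(x-r)^{\alpha-1}(r'-x)^{-\alpha}dx&=\Gamma(\alpha)\Gamma(1-\alpha),\label{eq:beta1}\\
b^2\int_\R(x-y)_+^{\beta/2-1}(x'-y)_+^{\beta/2-1}dy&=\kappa\,|x-x'|^{\beta-1}.\label{eq:beta2}
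\end{align}

\subsection{Construction of the local time by an isometry}

Let $U,U'$ be bounded intervals in $[0,\infty)$. Write $\ell(X;U)\ell(X;U')$ as a double integral over times $a,a'$. By \eqref{eq:pot} and independence of increments, the part $a<a'$ has $\nu$-integral
\[
\int_0^\infty\pi(dv)\int_U\int_{U'}(x-v)_+^{\beta-1}(x'-x)_+^{\beta-1}dx'dx=\kappa\int_U\int_{U'}(x'-x)_+^{\beta-1}dx'dx,
\]
where we applied \eqref{eq:beta1} to the integral in $v$. Adding the part $a>a'$ gives
\[
\int\ell(X;U)\,\ell(X;U')\,\nu(dX)=\kappa\int_U\int_{U'}|x-x'|^{\beta-1}dx'dx .
\]
By \eqref{eq:beta2}, the functions $m_U(y)=b\int_U(x-y)_+^{\beta/2-1}dx$ have exactly these inner products in $L^2(\R)$. So, on their closed linear span $\cl M$, there is a linear isometry
\[
J:\cl M\to L^2(\nu),\qquad Jm_U=\ell(\,\cdot\,;U).
\]
For $\delta>0$ and $t\ge0$, define
\[
A_t^\delta=\delta^{-p}\int_0^t\prod_{i=1}^p\ell(X_i;[x,x+\delta])\,dx .
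\]

\begin{Lem}\label{Lem:A}
For each $t\ge0$, we have $h_t\in\cl M^{\otimes p}$, and $A_t^\delta\to A_t:=b^pJ^{\otimes p}h_t$ in $L^2(\nu^p)$ as $\delta\to0$. There are a continuous non-decreasing version of $(A_t)$ and a sequence $\delta_k\downarrow0$ such that, a.e., $A_t^{\delta_k}\to A_t$ for all $t$. The measure $dA$ is a.e.\ carried by $\Lambda$, and for Borel $f\ge0$,
\begin{equation}\label{eq:second}
\Big\|\int f\,dA\Big\|^2=\kappa^p\int_0^\infty\!\!\int_0^\infty f(x)f(x')\,|x-x'|^{\gamma-1}dx\,dx'.
\end{equation}
\end{Lem}
\begin{proof}
By \eqref{eq:beta2} and the relation $p(\beta-1)=\gamma-1$,
\begin{equation}\label{eq:hh}
b^{2p}\int_{\R^p}h_sh_t=\kappa^p\int_0^s\int_0^t|x-x'|^{\gamma-1}dx\,dx'<\infty .
\end{equation}
The map $x\mapsto m_{[x,x+\delta]}^{\otimes p}$ is continuous with values in $\cl M^{\otimes p}$. Hence
\[
\delta^{-p}\int_0^t m_{[x,x+\delta]}^{\otimes p}\,dx=b^p\int_{[0,1]^p}h_t(\,\cdot-\delta\mbf w)\,d\mbf w
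\]
belongs to $\cl M^{\otimes p}$, and its image under $J^{\otimes p}$ is $A_t^\delta$. The right side tends to $b^ph_t$, by the continuity of translations in $L^2(\R^p)$. This proves the first assertion.

The inner product of $A_s$ and $A_t$ is therefore given by \eqref{eq:hh}. In particular, $\|A_t-A_s\|^2=c|t-s|^{1+\gamma}$. Kolmogorov's criterion, applied under a probability measure with a bounded positive density with respect to $\nu^p$, gives a continuous version. Choose $\delta_k$ so that $A_t^{\delta_k}\to A_t$ a.e.\ for every rational $t$. Since each $A^\delta$ is non-decreasing and $A$ is continuous, $A$ is non-decreasing and the convergence holds for all $t$.

If $x\notin\Lambda$, some $F_i$ misses a neighborhood of $x$. On a smaller neighborhood, $A^\delta$ is constant for all small $\delta$, and hence so is $A$. Finally, the $\nu^p$-integral of $dA\otimes dA$ agrees with $\kappa^p|x-x'|^{\gamma-1}dx\,dx'$ on all rectangles $[0,s]\times[0,t]$. The two measures are thus equal, which gives \eqref{eq:second}.
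\end{proof}

\subsection{Identification with Kingman's functional}

For $s\ge0$, let $D_s=\inf(\Lambda\cap[s,\infty))$, with $\inf\emptyset=\infty$. Let $\cl H_s$ be the $\sigma$-field generated by $D_s$ and the truncated paths $X_1\wedge D_s,\ldots,X_p\wedge D_s$. These determine the starting points $X_i(0)$, so $\nu^p$ is $\sigma$-finite on $\cl H_s$. The conditional expectation $\mathbf E[\,\cdot\mid\cl H_s]$ under $\nu^p$ is therefore defined as usual, and it is an orthogonal projection in $L^2(\nu^p)$. The truncated paths also determine $\Lambda\cap[0,s)$ and $A_t^\delta$ for $t+\delta<s$. Hence, up to null sets,
\begin{equation}\label{eq:adapt}
\text{the restrictions of $\Lambda$ and $dA$ to $[0,s)$ are $\cl H_s$-measurable.}
\end{equation}

\begin{Lem}\label{Lem:regen}
For $s\ge0$ and Borel $f\ge0$,
\[
\mathbf E\Big[\int_s^\infty f\,dA\ \Big|\ \cl H_s\Big]=\int_{D_s}^\infty f(x)(x-D_s)^{\gamma-1}dx\quad\text{a.e.}
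\]
\end{Lem}
\begin{proof}
Write $D=D_s$. Both sides vanish on $\{D=\infty\}$, so we work on $\{D<\infty\}$. Let $\tau_i=\inf\{a:X_i(a)\ge D\}$.

We first check that $X_i(\tau_i)=D$ a.e. This can fail only if $D$ is one of the countably many points $X_i(a-)\neq X_i(a)$. A fixed point $x$ is a.e.\ missed by each $F_j$, because $x-R$ is Lebesgue null and $\pi$ has a density. If $p\ge2$, Fubini's theorem shows that $F_j$, $j\ne i$, a.e.\ misses all of these countably many points, whereas $D\in F_j$. If $p=1$, each such point is a limit of smaller points of $\Lambda$. It can then equal $D$ only if $D=s$, and $s\notin\Lambda$ a.e.

Next, the usual proof of the strong Markov property applies to $\mbf\tau=(\tau_1,\ldots,\tau_p)$. For $\mbf a\in[0,\infty)^p$, let $\cl G_{\mbf a}$ be generated by the stopped paths $X_i(\cdot\wedge a_i)$. We have $\mbf\tau\le\mbf a$ coordinatewise exactly when the closures of the sets $X_i([0,a_i])$ have a common point in $[s,\infty)$. In that case $D$ is the first such point, and $X_i\wedge D=X_i(\cdot\wedge a_i)\wedge D$. So $G\cap\{\mbf\tau\le\mbf a\}\in\cl G_{\mbf a}$ for every $G\in\cl H_s$. Round each $\tau_i$ up to a multiple of $2^{-n}$, and call the result $\mbf\tau^n$. Then $G\cap\{\mbf\tau^n=\mbf a\}\in\cl G_{\mbf a}$. Given $\cl G_{\mbf a}$, the paths $X_i(a_i+\cdot)-X_i(a_i)$ are independent copies of $\sigma$. Take $G$ of finite measure, sum over $\mbf a$, and let $n\to\infty$ using right-continuity. It follows that, given $\cl H_s$, the paths $X_i(\tau_i+\cdot)-D$ are independent copies of $\sigma$.

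Since $X_i<D$ before time $\tau_i$, \eqref{eq:pot} now yields
\[
\mathbf E\big[A_t^\delta-A_{t\wedge D}^\delta\mid\cl H_s\big]=\int_0^{(t-D)_+}\Big(\frac1\delta\int_x^{x+\delta}y^{\beta-1}dy\Big)^pdx\ \uparrow\ \int_0^{(t-D)_+}x^{\gamma-1}dx\quad\text{as }\delta\downarrow0 .
\]
Along $\delta_k$, the variables $A_t^\delta-A_{t\wedge D}^\delta$ are bounded in $L^2$ and converge a.e.\ to $A_t-A_{t\wedge D}$. So they converge in $L^1$ on every set of finite measure. The limit equals $A_t-A_{t\wedge s}$, because $dA$ is atomless and is carried by $\Lambda$. This proves the lemma for $f=1_{[0,t]}$, and the monotone class theorem gives the general case.
\end{proof}

\begin{Lem}\label{Lem:Kingman}
For each $t\ge0$, we have $L_t(\Lambda)=A_t/\Gamma(\gamma)$ a.e.
\end{Lem}
\begin{proof}
Both sides vanish for $t=0$, so let $0<\epsilon<t$. For $s\ge0$, define
\[
Y_s=\int_{(s,s+\epsilon)}(s+\epsilon-x)^{-\gamma}\,dA_x .
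\]
Lemma \ref{Lem:regen} and \eqref{eq:beta1} give the key identity
\begin{equation}\label{eq:key}
\mathbf E[Y_s\mid\cl H_s]=\Gamma(\gamma)\Gamma(1-\gamma)\,1\{D_s<s+\epsilon\}.
\end{equation}
Let $\xi_s$ be $Y_s$ minus the right side of \eqref{eq:key}. By \eqref{eq:second} and \eqref{eq:beta1},
\[
\|\xi_s\|^2\le\|Y_s\|^2=2\kappa^p\int_0^\epsilon y^{-\gamma}\int_0^y x^{-\gamma}(y-x)^{\gamma-1}dx\,dy=c\,\epsilon^{1-\gamma}.
\]
If $r+\epsilon\le s$, then $\xi_r$ is $\cl H_s$-measurable by \eqref{eq:adapt}, and hence orthogonal to $\xi_s$. Applying the Cauchy--Schwarz inequality to the pairs with $|r-s|<\epsilon$, we obtain
\[
\Big\|\epsilon^{\gamma-1}\int_0^t\xi_s\,ds\Big\|^2\le\epsilon^{2\gamma-2}\cdot2t\epsilon\cdot c\,\epsilon^{1-\gamma}=2ct\,\epsilon^\gamma .
\]
This bound is summable along $\epsilon_k=k^{-2/\gamma}$, so $\epsilon^{\gamma-1}\int_0^t\xi_s\,ds\to0$ a.e.\ along that sequence. On the other hand, integrating first in $s$ shows that
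\[
A_t-A_\epsilon\le(1-\gamma)\,\epsilon^{\gamma-1}\int_0^tY_s\,ds\le A_{t+\epsilon},
\]
and both bounds tend to $A_t$. Setting $N(\epsilon)=\lambda\{s\in[0,t]:D_s<s+\epsilon\}$, we conclude that
\begin{equation}\label{eq:N}
\Gamma(\gamma)\Gamma(2-\gamma)\,\epsilon^{\gamma-1}N(\epsilon)\to A_t\quad\text{a.e.}
\end{equation}
along $\epsilon_k$. Since $N$ is monotone and $\epsilon_{k+1}/\epsilon_k\to1$, \eqref{eq:N} holds as $\epsilon\downarrow0$ without restriction.

It remains to compare $N(\epsilon)$ with the length in \eqref{eq:L}. The set $(\Lambda\cap[0,t])+[-\epsilon/2,\epsilon/2]$ is a translate of the set of $s\in\R$ for which $[s,s+\epsilon]$ meets $\Lambda\cap[0,t]$. The latter set lies in $[-\epsilon,t]$, and within $[0,t-\epsilon]$ it is described by $D_s\le s+\epsilon$. Equality holds for only countably many $s$, as any two such values are at least $\epsilon$ apart. So the length differs from $N(\epsilon)$ by at most $2\epsilon$, which is negligible in \eqref{eq:N}. Taking $\epsilon=1/n$ completes the proof.
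\end{proof}

\subsection{Proof of Theorem \ref{Thm:main}}

\begin{proof}
The definitions of the constants give $c_{p,\beta}\,b^p/\Gamma(\gamma)=a_{p,\beta}$. By Lemmas \ref{Lem:A} and \ref{Lem:Kingman}, for every $t\ge0$,
\begin{equation}\label{eq:kernel}
c_{p,\beta}\,K_t(F_1,\ldots,F_p)=a_{p,\beta}\,J^{\otimes p}h_t\quad\text{in }L^2(\nu^p).
\end{equation}
In particular, $K_t\in L^2(\cl L^p)$. Lemma \ref{Lem:iso} and \eqref{eq:time} now give (a) in the special case where $\overline R$ is the closed range on the path space with measure $\nu$.

For an arbitrary $\overline R$ as in (a), the map $g\mapsto g\circ\overline R$ is an isometry from $L^2(\cl L)$ to $L^2(\mu)$. Its tensor power sends $K_t$ to the integrand in (a). By Lemma \ref{Lem:iso}, the process in (a) has the finite-dimensional distributions of $c_{p,\beta}I_p(K_t)$, taken with control measure $\cl L$. These do not depend on $\overline R$, so the special case proves (a).

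For (b), let $\mbf F_T$ be the collection of closed sets that meet $[0,T]$. The law of $R+V$ is $T^{\beta-1}$ times the restriction of $\cl L$ to $\mbf F_T$. Hence $g\mapsto T^{(1-\beta)/2}g(R+V)$ is an isometry into $L^2(\mathbb P')$ from the subspace of $L^2(\cl L)$ of functions vanishing outside $\mbf F_T$. For $t\le T$, the kernel $K_t$ vanishes outside $\mbf F_T^p$, and the tensor power of this isometry sends it to $T^{p(1-\beta)/2}$ times the integrand in (b). So (b) follows from (a) and Lemma \ref{Lem:iso}.
\end{proof}

\end{document}
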